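\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Stochastic equations of non-negative processes\\
with monotone jump coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent\textit{Abstract.} We consider the jump-type equations of Fu and Li,
in which the coefficient of the compensated Poisson integral is
non-decreasing, and we remove the modulus of continuity from this
coefficient. Under a mild structural condition, pathwise uniqueness can then
break down at one level only. It does so exactly when solutions stick at that
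level, and sticky solutions are never strong. This gives a necessary and
sufficient condition for strong existence and uniqueness. For equations
driven by a one-sided L\'evy process the condition becomes an explicit
integral test. In the $\alpha$-stable case it shows that the H\"older
exponent $1-1/\alpha$ of Li and Mytnik is optimal, and that it is needed only
at the origin.
\end{quote}

\section{Introduction}

For a one-dimensional equation driven by a compensated Poisson noise,
monotonicity of the jump coefficient can take the place of much of its
regularity. The basic example is
\begin{equation}\label{1.1}
dX_t=\phi(X_{t-})\,dZ_t+b(X_t)\,dt .
\end{equation}
Here $Z$ is a centered $\alpha$-stable process without negative jumps,
$1<\alpha<2$, the drift $b$ is Lipschitz with $b(0)\ge0$, and $\phi$ is
non-decreasing with $\phi(0)=0$. Fu and Li (2010) obtained a unique
non-negative strong solution when $\phi$ is $(1/2)$-H\"older. They derived it
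from a theorem on the general equation \eqref{2.1} below, which also covers
continuous state branching processes with immigration. Li and Mytnik (2011)
showed that a modulus of continuity $\rho$ with
\begin{equation}\label{1.2}
\int_{0+}\rho(z)^{-\alpha/(\alpha-1)}\,dz=\infty
\end{equation}
is enough, so the H\"older exponent can be lowered to $1-1/\alpha$. Fournier
(2013) found the same exponent as part of a result for all stable noises, and
Li and Pu (2012) relaxed the monotonicity while keeping a modulus. As far as
we know, these are the best established results for \eqref{1.1}. They give
sufficient conditions, and they restrict the oscillation of $\phi$ at every
point.

The modulus serves to show that the difference of two solutions has no local
time at zero. Statements that dispense with it appear in Benabdallah
\textit{et al.}\ (2011, Corollary~6) and Zheng and Xiong (2017,
Proposition~2.1). Both arguments disregard the contribution of the small
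jumps to this local time. That contribution need not vanish, and
Theorem~\ref{t6.1} yields equations for which both statements fail.

In this paper we determine when it vanishes. For \eqref{1.1} the answer is as
follows. Let $\phi$ be any non-decreasing function with $\phi(0)=\phi(0+)=0$
and $\phi>0$ on $(0,\infty)$; it may be discontinuous. Then \eqref{1.1} has a
unique non-negative strong solution for every initial value \emph{if and only
if}
\begin{equation}\label{1.3}
b(0)=0\qquad\text{or}\qquad\int_{0+}\frac{x^{\alpha-2}}{\phi(x)^\alpha}\,dx=\infty .
\end{equation}
Otherwise the equation started at zero has weak solutions, but none of them
is strong. For example,
\[
dX_t=X_{t-}^{\,q}\,dZ_t+dt,\qquad X_0=0,\quad q>0,
\]
has a strong solution exactly when $q\ge1-1/\alpha$.

Our main result, Theorem~\ref{t5.2}, is a criterion of this kind for the
general equation. Let $x_*$ be the level above which the compensated jumps
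have infinite variation. We show that uniqueness can fail only because
solutions spend positive time at $x_*$ while the drift pushes them upwards.
Whether this happens is decided by a Volterra inequality for the
coefficients. Apart from the hypotheses kept from Fu and Li, we use one
structural condition, (3.a). It is automatic when there is no Brownian term,
and it holds for all the equations of Section~6. We have not been able to
remove it in complete generality.

Two ideas are borrowed from the theory of diffusions. The use of an
occupation density in place of a modulus goes back to Nakao (1972) and Le
Gall (1983). For its use with jumps see Belfadli and Ouknine (2008) and Xiong
\textit{et al.}\ (2016). Here the density is bounded by a maximum principle
that comes from monotonicity alone. The comparison of two solutions driven by
almost identical noises is the method of Tsirelson (1997). Warren (1999)
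applied it to sticky Brownian motion, whose equation has no strong solution
by Chitashvili (1997); see also Bass (2014). For degenerate diffusions,
uniqueness among solutions that spend no time at a singular point was studied
by Bass \textit{et al.}\ (2007).

Section~2 contains the facts on local times that we need. Uniqueness among
non-sticky solutions is proved in Section~3. In Section~4 we show that strong
solutions are not sticky, and we characterize stickiness. Section~5 treats
existence and gives the main theorem. The integral tests are derived in
Section~6.

Throughout, filtrations satisfy the usual hypotheses and initial values are
deterministic. Statement numbers for Fu and Li (2010) refer to the preprint
of February 2008. We use Protter (2005) for stochastic calculus, and Bertoin
(1996) and Sato (1999) for L\'evy processes.

\section{Preliminaries and local times}

Let $\mu_0$ and $\mu_1$ be $\sigma$-finite measures on Polish spaces $U_0$
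and $U_1$. The \emph{noise} consists of a Brownian motion $B$ and Poisson
random measures $N_i(ds,du)$ with intensities $ds\,\mu_i(du)$, $i=0,1$. These
are independent and are defined relative to a common filtration. We study
non-negative c\`adl\`ag adapted solutions of
\begin{align}\label{2.1}
X_t=X_0&+\int_0^t\sigma(X_s)\,dB_s+\int_0^t\!\!\int_{U_0}g_0(X_{s-},u)\,\tilde N_0(ds,du)\notag\\
&+\int_0^tb(X_s)\,ds+\int_0^t\!\!\int_{U_1}g_1(X_{s-},u)\,N_1(ds,du),
\end{align}
where $\tilde N_0$ is the compensated measure. The coefficients are Borel
functions defined for $x\ge0$, with $\sigma(0)=0$, $g_0(0,u)=0$, $b(0)\ge0$
and $x+g_1(x,u)\ge0$. A solution is \emph{strong} if it is adapted to the
augmented filtration of the noise. We write $\tau_M(X)=\inf\{s:X_s\ge M\}$.
The following conditions are taken from Fu and Li (2010).
\begin{itemize}
\item[(2.a)] We have $|g_1|\le\bar g_1$ for a Borel function $\bar g_1(x,u)$
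that is non-decreasing in $x$ and satisfies
$|b(x)|+\int\bar g_1(x,u)\mu_1(du)\le C_0(1+x)$.
\item[(2.b)] The function $\sigma$ is locally bounded, $x\mapsto g_0(x,u)$ is
non-decreasing, and $\int g_0(x,u)\wedge g_0(x,u)^2\mu_0(du)<\infty$ for
every $x$.
\item[(2.c)] We have $b=b_1-b_2$ with $b_2$ continuous and non-decreasing.
For each $M$ there is a non-decreasing concave $r_M$ with
$\int_{0+}r_M(z)^{-1}dz=\infty$ and
\[
|b_1(x)-b_1(y)|+\int|g_1(x,u)-g_1(y,u)|\mu_1(du)\le r_M(|x-y|),\qquad x,y\le M.
\]
\item[(2.d)] For each $M$ there is a non-decreasing $\rho_M$, positive on
$(0,\infty)$, with $\int_{0+}\rho_M(z)^{-2}dz=\infty$ and
$|\sigma(x)-\sigma(y)|\le\rho_M(|x-y|)$ for $x,y\le M$.
\end{itemize}
Conditions (2.a,b) are in force throughout. Fu and Li also allow arbitrary
jumps on a further set of finite $\mu_1$-measure. Such jumps are inserted one
at a time, and we leave them out. Their Theorem~5.2 gives a unique strong
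solution under (2.a--d) and the additional assumption
\begin{equation}\label{2.2}
|g_0(x,u)-g_0(y,u)|\le\rho_M(|x-y|)f_M(u)\quad(x,y\le M),\qquad
\int f_M\wedge f_M^2\,d\mu_0<\infty .
\end{equation}
Their Theorem~5.1 uses an integrated modulus instead. We shall assume
neither.

Put
\[
K(x,r)=\int(g_0(x,u)-r)^+\mu_0(du),\qquad
V_\eps(x)=\frac1\eps\int_0^\eps K(x,r)\,dr,\qquad \gamma(x)=\int g_0(x,u)\mu_0(du).
\]
All three are non-decreasing in $x$. As a function of $r>0$, the kernel $K$
is finite, convex and non-increasing, and $K(x,0+)=\gamma(x)\in[0,\infty]$.
By (2.b), $\eps V_\eps(x)\to0$ as $\eps\to0$. The \emph{critical level} is
\[
x_*=\inf\{x\ge0:\gamma(x)=\infty\}\in[0,\infty].
\]

For a semimartingale $\xi$, let $\ell^y(\xi)$ be one half of its local time
at $y$. The Meyer--Tanaka formula (Protter 2005, Section~IV.7) reads
\begin{align}\label{2.3}
(\xi_t-y)^+=(\xi_0-y)^+&+\int_0^t1_{\{\xi_{s-}>y\}}d\xi_s+\ell^y_t(\xi)\notag\\
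&+\sum_{s\le t}\big[1_{\{\xi_{s-}>y\}}(\xi_s-y)^-+1_{\{\xi_{s-}\le y\}}(\xi_s-y)^+\big].
\end{align}
The process $\ell^y(\xi)$ is continuous and non-decreasing, it grows only on
$\{s:\xi_{s-}=\xi_s=y\}$, and
$\int f(y)\ell^y_t(\xi)\,dy=\frac12\int_0^tf(\xi_s)\,d[\xi]^c_s$. The left
local time is $\hat\ell^y(\xi)=\ell^{-y}(-\xi)$.

\begin{lemma}\label{l2.1}
Let $\xi^0,\dots,\xi^n$ be semimartingales, and let $H$ be the indicator of a
predictable set on which all the $\xi^i_{s-}$ vanish. Then
$\int H\,d(\xi^i)^+$ has finite variation, and its continuous part is
$\int H\,d\ell^0(\xi^i)$. If $(\xi^0)^+\le\sum_{i\ge1}(\xi^i)^+$, then
$\int H\,d\ell^0(\xi^0)\le\sum_{i\ge1}\int H\,d\ell^0(\xi^i)$.
\end{lemma}

\begin{proof}
For the first assertion integrate $H$ against \eqref{2.3}. Then apply it to
the non-negative semimartingale $\sum_{i\ge1}(\xi^i)^+-(\xi^0)^+$ to get the
second.
\end{proof}

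Let $X$ be a solution and $I$ a bounded interval. A \emph{window in $I$} is a
pair of bounded stopping times $\varsigma\le\tau$ such that $X_s\in I$ for
$\varsigma\le s<\tau$. Given a window, set
\[
m(A)=\E\int_\varsigma^\tau1_A(X_s)\,ds,\qquad
\lambda(y)=\E[\hat\ell^y_\tau(X)-\hat\ell^y_\varsigma(X)],\qquad f_y(x)=(y-x)^+ .
\]
We apply \eqref{2.3} to $-X$ at the level $-y$ and take expectations. By
(2.a,b), the integrals over $(\varsigma,\tau]$ against $B$ and $\tilde N_0$
have mean zero. An atom of $N_0$ contributes to the sum only when it carries
$X$ across $y$ from below, and it then contributes the overshoot. Hence, for
every $y\in\R$,
\begin{equation}\label{2.4}
\lambda(y)+\int_{x<y}K(x,y-x)\,m(dx)=F(y),
\end{equation}
where
\begin{align}\label{2.5}
F(y)=\E[f_y(X_\tau)-f_y(X_\varsigma)]&+\int_{x<y}b(x)\,m(dx)\notag\\
&-\int m(dx)\int[f_y(x+g_1(x,u))-f_y(x)]\mu_1(du).
\end{align}
The function $F$ is bounded and left continuous, and
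$F(y+)-F(y)=b(y)m(\{y\})$. The occupation formula gives
\begin{equation}\label{2.6}
\tfrac12\sigma(y)^2m(dy)=\lambda(y)\,dy\le F(y)\,dy .
\end{equation}
Under (2.d) the function $\sigma$ is continuous, so $m$ has a locally bounded
density on the open set $\{\sigma\ne0\}$. The next result deals with the
zeros of $\sigma$. We write $T^a_t=\int_0^t1_{\{X_s=a\}}ds$.

\begin{proposition}\label{p2.2}
Let $\sigma(a)=0$, and assume (2.d) if $a>0$. Then $\hat\ell^a(X)=0$. If
$\gamma(a)=\infty$, then $T^a=\ell^a(X)=0$. If $\gamma(a)<\infty$, then
$\ell^a(X)=(b(a)-\gamma(a))T^a$.
\end{proposition}

\begin{proof}
The first assertion is trivial for $a=0$. For $a>0$ take the window
$(0,t\wedge\tau_M(X))$ with $M>a$; we must show that $\lambda(a)=0$. Write
$\rho=\rho_M$. Let $\nu(dr)$ be the image under $r=a-x$ of the measure
\[
\Big[\tfrac12\sigma(x)^2+\int_0^{a-x}K(x,s)\,ds\Big]1_{\{x<a\}}\,m(dx).
\]
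We average \eqref{2.4} over $a-\eps<y<a$. The points $x$ with $0<a-x<\eps$
contribute exactly $\nu((0,\eps))/\eps$, so $\nu((0,\eps))\le C\eps$ for all
$\eps>0$. For $r\ge\eps$, convexity gives
\[
\frac1\eps\int_0^\eps[K(x,r-c)-K(x,r)]\,dc\le\frac{\eps}{r^2}\int_0^rK(x,s)\,ds .
\]
Since $F$ is left continuous, comparison with \eqref{2.4} at $y=a$ yields
\begin{equation}\label{2.7}
\lambda(a)\le\liminf_{\eps\to0}\int\min(1/\eps,\eps/r^2)\,\nu(dr).
\end{equation}

Let $k(r)=K(a-r,r)$ and $\kappa(r)=r+\int_0^rk(s)\,ds$ for $0<r\le a$. Both
$k$ and $\chi=\kappa'/(\kappa+\rho^2)$ are non-increasing, where
$\kappa'=1+k$. We claim that
\begin{equation}\label{2.8}
\int_{0+}\frac{\kappa'(r)}{\kappa(r)+\rho(r)^2}\,dr=\infty .
\end{equation}
If $\rho(r_n)^2\le\kappa(r_n)$ along a sequence $r_n\downarrow0$, the
integral over each $(0,r_n)$ is at least $1/2$. Otherwise
$\chi\ge1/(2\rho^2)$ near zero. This proves \eqref{2.8}.

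On the other hand, $\sigma(a-r)^2\le\rho(r)^2$, and $K(a-r,s)\le k(s)$ for
$s\le r$. So $\int\chi\,d\nu\le\int_{x<a}(1+k(a-x))\,m(dx)$, which is finite
by \eqref{2.4}. As $\chi$ is non-increasing, \eqref{2.8} forces
$\liminf_{s\to0}\nu((0,s))/s=0$. Choose $s_n,\delta_n\downarrow0$ with
$\nu((0,s_n))\le\delta_n^2s_n$, and take $\eps=\delta_ns_n$ in \eqref{2.7}.
The range $r<s_n$ contributes at most $\delta_n$, and the range $r\ge s_n$ at
most $2C\delta_n$. Thus $\lambda(a)=0$.

Subtracting the formulas \eqref{2.3} for $(X-a)^+$ and $(a-X)^+$, we now get
\[
\ell^a_t(X)=\int_0^t1_{\{X_{s-}=a\}}dX_s-\sum_{s\le t}1_{\{X_{s-}=a\}}\Delta X_s .
\]
The positive and negative terms of this sum belong to the sums in
\eqref{2.3}, which are integrable at time $t\wedge\tau_M(X)$. Therefore
$\gamma(a)\E T^a_{t\wedge\tau_M(X)}<\infty$, with $\infty\cdot0=0$. The
remaining assertions follow by inserting \eqref{2.1}.
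\end{proof}

Assume (2.d). By Proposition~\ref{p2.2} and \eqref{2.6}, the measure $m$ has
no atoms in $(x_*,\infty)$. For $y>a$ put
\[
G(a,y)=\lambda(y)+\int_{(a,y)}K(x,y-x)\,m(dx)\le F(y).
\]
If $\sigma(a)=0$, then $\lambda(a)=0$, and \eqref{2.4} gives
\begin{equation}\label{2.9}
G(a,y)=F(y)-F(a)-K(a,y-a)m(\{a\})+\int_{x<a}[K(x,a-x)-K(x,y-x)]\,m(dx).
\end{equation}
Hence, by dominated convergence and with $\infty\cdot0=0$,
\begin{equation}\label{2.10}
\lim_{y\downarrow a}G(a,y)=(b(a)-\gamma(a))\,m(\{a\})\qquad\text{if }\sigma(a)=0.
\end{equation}

We call a solution \emph{sticky} if $x_*<\infty$, $\sigma(x_*)=0$,
$b(x_*)>\gamma(x_*)$, and the solution spends positive time at $x_*$ with
positive probability. By Proposition~\ref{p2.2}, when $\sigma(x_*)=0$ a
solution is non-sticky exactly when $\ell^{x_*}(X)=0$.

\section{Pathwise uniqueness: No modulus of continuity}

This section shows that two non-sticky solutions coincide. We first bound the
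occupation density in the absence of a Brownian term.

\begin{lemma}\label{l3.1}
Assume (2.d). Let $a>x_*$, and suppose that $\sigma=0$ near $a$. Then there
is an open interval $I\ni a$ such that $m(dx)\le dx$ for every window in $I$.
\end{lemma}

\begin{proof}
Fix $c\in(x_*,a)$ and let
$C_1=\sup_{x\le a+1}|b(x)|+2\int\bar g_1(a+1,u)\mu_1(du)$. Since
$K(c,0+)=\infty$, we can choose $\eta<1\wedge(a-c)$ so that
$K(c,4\eta)\ge C_1+1$ and $\sigma=0$ on $I=(a-\eta,a+\eta)$. For a window in
$I$, Proposition~\ref{p2.2} shows that $\lambda\equiv0$ and that $m$ has no
atoms. Fix $0<h<\eta$. The function $w(z)=m([z,z+h))$ is continuous with
compact support. Let its maximum $w^*$ be attained at $y$, and suppose that
$w^*>0$.

The function $f=f_{y+h}-f_y$ takes values in $[0,h]$, and
\[
\int|f(x+g_1(x,u))-f(x)|\,m(dx)\le\int_{|r|\le\bar g_1(a+1,u)}w(y-r)\,dr\le2\bar g_1(a+1,u)w^* .
\]
So \eqref{2.5} gives $F(y+h)-F(y)\le h+C_1w^*$.

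For a lower bound let $k(r)=K((y-r)\vee c,r)$, a non-increasing function of
$r>0$. For $x\in I$ we have $K(x,y-x)=k(y-x)$ if $x<y$. By monotonicity of
$K$ in its first variable, $K(x,y+h-x)\ge k(y+h-x)$ if $x<y+h$. Let $s(v)$ be
the length of the interval $\{r>0:k(r)>v\}$. By \eqref{2.4},
\begin{align*}
F(y+h)-F(y)&\ge\int_0^\infty\big[m((y+h-s(v),y+h))-m((y-s(v),y))\big]dv\\
&=\int_0^\infty[w(y)-w(y-s(v))]\,dv .
\end{align*}
The last integrand is non-negative by the choice of $y$. For $v<K(c,4\eta)$
we have $s(v)\ge4\eta$, and then $w(y-s(v))=0$. Therefore
$(C_1+1)w^*\le h+C_1w^*$, that is, $w^*\le h$.
\end{proof}

Now let $X$ and $Y$ be solutions driven by the same noise, and put
$\zeta=X-Y$.

\begin{lemma}\label{l3.2}
Assume (2.d). If $(\varsigma,\tau)$ is a window for both $X$ and $Y$, then
\[
\E[\ell^0_\tau(\zeta)-\ell^0_\varsigma(\zeta)]\le\limsup_{\eps\to0}J(\eps),\qquad
J(\eps)=\E\int_\varsigma^\tau1_{\{0<\zeta_s<\eps\}}[V_\eps(X_s)-V_\eps(Y_s)]\,ds .
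\]
\end{lemma}

\begin{proof}
Let $l_s(u)=g_0(X_s,u)-g_0(Y_s,u)$. By monotonicity, the atoms of $N_0$ only
move $\zeta$ away from zero. For $c\ge0$ put
\[
F_1(c)=\E[\ell^c_\tau(\zeta)-\ell^c_\varsigma(\zeta)]
+\E\int_\varsigma^\tau1_{\{0<\zeta_s\le c\}}\,ds\int(\zeta_s+l_s(u)-c)^+\mu_0(du).
\]
By \eqref{2.3}, $F_1(c)$ is the expectation of the increment of $(\zeta-c)^+$
over the window, less its jumps at the atoms of $N_1$ and less
$\int_\varsigma^\tau1_{\{\zeta_s>c\}}[b(X_s)-b(Y_s)]ds$. So $F_1$ is right
continuous. The quantity to be estimated is $F_1(0)$.

For $g\ge g'\ge0$ we have $(g-g'-r)^+\le(g-r)^+-(g'-r)^+$. Hence the average
of the second term of $F_1(c)$ over $0<c<\delta$ is at most $J(\delta)$.
Choose $M$ and $t$ that bound the window in space and in time. Given $\eps>0$
and $n\ge1$, condition (2.d) provides a non-increasing probability density
$\psi$ on $(0,\eps)$ with $\psi\rho_M^2\le1/n$: normalize
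$\rho_M(\cdot\vee\delta)^{-2}$ for a small $\delta$. Such a density is a
mixture of uniform densities on intervals $(0,\delta)$ with $\delta\le\eps$.
Using the occupation formula for the first term of $F_1$, we obtain
\[
\inf_{0<c<\eps}F_1(c)\le\int\psi(c)F_1(c)\,dc\le\frac t{2n}+\sup_{\delta\le\eps}J(\delta).
\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

We can now state the structural condition mentioned in the introduction.
\begin{itemize}
\item[(3.a)] At least one of the following holds.
\begin{itemize}
\item[(i)] The boundary of $\{\sigma=0\}$ has at most countably many points
in $(x_*,\infty)$.
\item[(ii)] There is a positive non-decreasing function $\varphi$ on
$(x_*,\infty)$ such that $V_\eps/\varphi$ is non-increasing there for every
$\eps>0$.
\end{itemize}
\end{itemize}
Alternative (i) holds, for instance, if $\sigma\equiv0$, if $\sigma$ has
countably many zeros, or if $|\sigma|$ is monotone. Neither alternative asks
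for any continuity of $g_0$.

\begin{proposition}\label{p3.3}
Assume (2.d) and (3.a). If $X$ is not sticky, then $\ell^0(X-Y)=0$.
\end{proposition}

\begin{proof}
Call a level $a\ge0$ \emph{regular} if it lies in a bounded open interval $I$
such that $J(\eps)\to0$ for every common window in $I$. For rational $q\ge0$,
let $\tau_q$ be the minimum of $q+1$ and the first time $s\ge q$ at which
$X_s\notin I$ or $Y_s\notin I$. By Lemma~\ref{l3.2}, $\ell^0(\zeta)$ is
constant on each $[q,\tau_q]$. These intervals cover all the times $s>0$ at
which both paths are continuous and lie in $I$. By countable additivity, the
measure $d\ell^0(\zeta)$ is therefore carried by the times at which
$X_{s-}=Y_{s-}$ is not regular.

Every $a<x_*$ is regular. Indeed, if $\sup I<x_*$, then
$V_\eps\le\gamma(\sup I)<\infty$ on $I$, and dominated convergence applies.
For the other levels let $m$ be the occupation measure of $X$, and note that
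\begin{equation}\label{3.1}
J(\eps)\le\int[V_\eps(x)-V_\eps((x-\eps)^+)]\,m(dx).
\end{equation}
If $m(dx)\le C\,dx$, the right side is at most $C\eps V_\eps(\sup I)$, which
tends to zero. By \eqref{2.6} and Lemma~\ref{l3.1}, the level $a$ is thus
regular if $\sigma(a)\ne0$, or if $a>x_*$ and $\sigma=0$ near $a$.

Under (3.a)(ii) every $a>x_*$ is regular. To see this, take $I$ with
$\inf I>x_*$, and let $\Lambda$ be the Stieltjes measure of $\log\varphi$.
For small $\eps$, the integrand in \eqref{3.1} is at most
$V_\eps(x)\Lambda([x-\eps,x])$. Hence
\[
J(\eps)\le\int n_\eps(y)\,\Lambda(dy),\qquad n_\eps(y)=\int_{(y,y+\eps]}V_\eps(x)\,m(dx),
\]
where $y$ ranges over a fixed compact subset of $(x_*,\infty)$. Fubini's
theorem gives $n_\eps(y)\le\eps^{-1}\int_y^{y+2\eps}G(y,z)\,dz$. So $n_\eps$
is uniformly bounded, and by \eqref{2.10} it tends to zero where $\sigma=0$.
Where $\sigma\ne0$ it also tends to zero, since $m$ has a locally bounded
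density. Thus $J(\eps)\to0$.

In both cases there are only countably many non-regular levels $a$, and each
of them satisfies $a\ge x_*$ and $\sigma(a)=0$. We have
$\zeta^+\le(X-a)^++(a-Y)^+$. By Lemma~\ref{l2.1},
\[
\int_0^t1_{\{X_{s-}=Y_{s-}=a\}}\,d\ell^0_s(\zeta)\le\ell^a_t(X)+\hat\ell^a_t(Y).
\]
The right side vanishes by Proposition~\ref{p2.2}, because $X$ is not sticky.
\end{proof}

\begin{theorem}\label{t3.4}
Suppose that (2.a--d) and (3.a) hold. Then two non-sticky solutions of
\eqref{2.1} with the same noise and the same initial value are
indistinguishable.
\end{theorem}

\begin{proof}
Let $\tau=\tau_M(X)\wedge\tau_M(Y)$, and add the formulas \eqref{2.3} for
$\zeta$ and $-\zeta$ at level zero. The local times vanish by
Proposition~\ref{p3.3}, and the atoms of $N_0$ do not contribute to the sums.
By (2.c) and Jensen's inequality,
\[
\E|\zeta_{t\wedge\tau}|\le\int_0^tr_M(\E|\zeta_{s\wedge\tau}|)\,ds .
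\]
The left side is locally bounded, so it vanishes by Osgood's lemma. Let
$M\to\infty$.
\end{proof}

\section{Sticky solutions}

We next show that a sticky solution needs more randomness than the noise
provides. Only (2.a,b) are used in the following result.

\begin{theorem}\label{t4.1}
Let $X$ be a strong solution of \eqref{2.1}, and let $a\ge0$. If
$\ell^a(X)=\beta T^a$ for a constant $\beta>0$, then $T^a=0$. In particular,
under (2.d) no strong solution is sticky.
\end{theorem}

\begin{proof}
\emph{Step 1: perturbing the noise.} Take independent copies $\hat B$ and
$\hat N_0$ of $B$ and $N_0$. Give the atoms of $N_0$ and $\hat N_0$
independent uniform labels in $(0,1)$. For $0<p<1$ let
$B'=(1-p)B+\sqrt{2p-p^2}\,\hat B$. Let $N_0'$ consist of the atoms of $N_0$
with labels greater than $p$ and the atoms of $\hat N_0$ with labels at most
$p$. Then $(B',N_0',N_1)$ has the same law as $(B,N_0,N_1)$. The process $X$
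is a measurable function of $(B,N_0,N_1)$. The same function of
$(B',N_0',N_1)$ is a solution $X'$ driven by the new noise.

For every bounded measurable $\Psi$ we have
$\Psi(B',N_0',N_1)\to\Psi(B,N_0,N_1)$ in $L^1$ as $p\to0$. This is clear when
$\Psi$ is a continuous function of finitely many values of the Brownian
motion and of the Poisson measures on sets of finite intensity. Such
functions are dense in $L^1$, and the two laws agree. Consequently every real
measurable functional of $X'$ converges in probability to the same functional
of $X$.

Fix $t$ and $M$, and put $\tau=t\wedge\tau_M(X)\wedge\tau_M(X')$. It follows
that
\begin{equation}\label{4.1}
\E\int_0^\tau1_{\{X_s=X'_s=a\}}\,ds\to\E T^a_{t\wedge\tau_M(X)}\qquad(p\to0).
\end{equation}
Consider the equation for $X-X'$ up to time $\tau$. The integrands against
$ds$, $B$, $N_1$ and the shared atoms tend to zero in probability, and they
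are dominated as in (2.a,b). The other terms are driven by $B'-B$ and by the
unshared atoms, whose variance and intensity are of order $p$. We use the
$L^2$-isometry for the Brownian terms and for the marks with $g_0(M,u)\le1$,
and $L^1$-bounds for the rest. This gives $\E|\int_0^\tau h\,d(X-X')|\to0$
uniformly over predictable $h$ with $|h|\le1$. By \eqref{2.3},
\begin{equation}\label{4.2}
\E\,\ell^0_\tau(X-X')\to0\qquad(p\to0).
\end{equation}

\emph{Step 2: the two solutions do not leave $a$ together.} Fix $p$, and stop
all processes at $\tau$. Put $P=(X-a)^+$, $P'=(X'-a)^+$ and $R=PP'/(P+P')$,
with $0/0=0$. Let $H_s=1_{\{X_{s-}=X'_{s-}=a\}}$. We shall prove that $R$ is
a semimartingale and that
\begin{equation}\label{4.3}
\int H\,d\ell^0(R)=0 .
\end{equation}
By \eqref{2.3}, each of $P$ and $P'$ is a martingale plus a process of
integrable variation. Moreover $\sum1_{\{P_-=0\}}\Delta P$ and
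$\sum1_{\{P'_-=0\}}\Delta P'$ are integrable. Below, $C$ denotes constants
that do not depend on $\eps$. For $r>0$ let
\[
\Theta(x,r)=\frac{\sigma(x)^2}{r}+\int\frac{g_0(x,u)^2}{r+g_0(x,u)}\,\mu_0(du),
\]
which is non-increasing in $r$. Apply It\^o's formula to $P$ and the convex
function $x-\eps\log(1+x/\eps)$, whose derivative lies in $[0,1]$. Since
$z-\log(1+z)\ge z^2/(2+2z)$ for $z\ge0$, we get
\[
\E\int_0^\tau1_{\{P>0\}}\frac{\eps}{P+\eps}\,\Theta(X,P+\eps)\,ds\le C .
\]
Writing $S=P+P'+\eps$, we deduce that
\begin{equation}\label{4.4}
\E\int_0^\tau1_{\{P>0\}}\frac\eps S\,\Theta(X,S)\,ds\le C,\qquad
\E\int_0^\tau1_{\{P'>0\}}\frac\eps S\,\Theta(X',S)\,ds\le C .
\end{equation}

Now let $\Gamma_\eps(x,y)=xy/S$ on $\R_+^2$, where $S=x+y+\eps$. Its partial
derivatives $y(y+\eps)/S^2$ and $x(x+\eps)/S^2$ lie in $[0,1]$. For a jump
$(g,g')$ with $g,g'\ge0$, a direct computation shows that its first order
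Taylor remainder is
\begin{equation}\label{4.5}
\frac{\eps gg'}{S(S+g+g')}-\frac{(gy-g'x)^2+\eps(g^2y+g'^2x)}{S^2(S+g+g')} .
\end{equation}
Put $\sigma_1=\sigma(X)1_{\{P>0\}}$ and $\sigma_2=\sigma(X')1_{\{P'>0\}}$. At
$(x,y)=(P,P')$, the continuous second order term in It\^o's formula has
density
\begin{equation}\label{4.6}
\frac{(1-p)\eps\sigma_1\sigma_2}{S^2}
-\frac{y^2\sigma_1^2+x^2\sigma_2^2-2(1-p)xy\sigma_1\sigma_2+\eps(y\sigma_1^2+x\sigma_2^2)}{S^3}.
\end{equation}
The jumps of $P$ and $P'$ are non-negative except at the atoms of $N_1$. We
may therefore write
\begin{equation}\label{4.7}
\Gamma_\eps(P,P')=\Gamma_\eps(P_0,P_0')+\int\nabla\Gamma_\eps(P_-,P'_-)\cdot d(P,P')+W^\eps+Q^\eps-D^\eps,
\end{equation}
where the last three processes are as follows.
\begin{itemize}
\item $W^\eps$ collects the Taylor remainders at the atoms of $N_1$, and the
first fraction in \eqref{4.5} at the other jump times with $P_-P'_-=0$. That
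fraction is at most $g\wedge g'$. So these terms are dominated by a series
with integrable sum, and each of them converges as $\eps\to0$. Hence $W^\eps$
converges in total variation to a pure jump process $W$.
\item $Q^\eps$ collects the first fraction in \eqref{4.6}, and the first
fraction in \eqref{4.5} at the remaining jump times.
\item $D^\eps$ collects the second fractions, and is non-decreasing.
\end{itemize}
Since $(S+g+g')^2\ge(S+g)(S+g')$, the Cauchy--Schwarz inequality bounds the
expected total variation of $Q^\eps$ by
\[
q_\eps=\E\int_0^\tau1_{\{P>0,\,P'>0\}}\frac\eps S\sqrt{\Theta(X,S)\Theta(X',S)}\,ds .
\]
By \eqref{4.4} we have $q_\eps\le C$, and so $\E D^\eps_\tau\le C$ by
\eqref{4.7}.

The second fraction in \eqref{4.6} is at least $py^2\sigma_1^2/S^3$. The
atoms of $N_0$ that are missing from $N_0'$ have intensity $p\,ds\,\mu_0(du)$
and give $g'=0$ in \eqref{4.5}. Hence
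\[
p\,\E\int_0^\tau1_{\{P>0\}}(P'/S)^2\,\Theta(X,S)\,ds\le\E D^\eps_\tau\le C .
\]
By Fatou's lemma, $\E\int_0^\tau1_{\{0<P\le P'\}}\Theta(X,P+P')\,ds<\infty$.
By \eqref{4.4} and Cauchy--Schwarz, the part of $q_\eps$ coming from
$\{P\le P'\}$ is at most
\[
C\Big(\E\int_0^\tau1_{\{0<P\le P'\}}\frac\eps S\,\Theta(X,P+P')\,ds\Big)^{1/2}.
\]
This tends to zero by dominated convergence. The other part is symmetric, so
$q_\eps\to0$.

Let $\eps\to0$ in \eqref{4.7}. The integrand $\nabla\Gamma_\eps(P_-,P_-')$
converges boundedly, and it vanishes where $H=1$. So $D^\eps$ converges
uniformly in probability to a non-decreasing process $D$. Thus $R$ is a
semimartingale, and $\int H\,dR=\int H\,dW-\int H\,dD$. The continuous part
of this process is non-increasing. By Lemma~\ref{l2.1} it equals
$\int H\,d\ell^0(R)$, which proves \eqref{4.3}.

\emph{Step 3.} We have $(X-a)^+\le(X-X')^++P\wedge P'\le(X-X')^++2R$. By
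Lemma~\ref{l2.1} and \eqref{4.3},
\[
\beta\int_0^\tau1_{\{X_s=X_s'=a\}}\,ds=\int_0^\tau H\,d\ell^a(X)\le\ell^0_\tau(X-X').
\]
Now \eqref{4.1} and \eqref{4.2} give $T^a=0$. The last assertion of the
theorem follows from Proposition~\ref{p2.2}.
\end{proof}

Stickiness can be read off from the coefficients through the following
condition.
\begin{itemize}
\item[(4.a)] We have $x_*<\infty$, $\sigma(x_*)=0$ and $b(x_*)>\gamma(x_*)$.
Moreover, for some $\eta>0$ there is a finite atomless measure $\pi$ on
$(x_*,x_*+\eta)$, with a density $\pi'$ on $\{\sigma\ne0\}$, such that
\begin{equation}\label{4.8}
\tfrac12\sigma(y)^2\pi'(y)+\int_{(x_*,y)}K(x,y-x)\,\pi(dx)\ge1,\qquad x_*<y<x_*+\eta .
\end{equation}
\end{itemize}
The first term in \eqref{4.8} is read as zero where $\sigma(y)=0$.

\begin{theorem}\label{t4.2}
Suppose that (2.a--d) hold. If there is a sticky solution, then (4.a) holds.
If (4.a) holds, then every solution that visits $x_*$ with positive
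probability is sticky.
\end{theorem}

\begin{proof}
Write $a=x_*$ and $\beta=b(a)-\gamma(a)$. In both assertions $\sigma(a)=0$
and $\beta>0$. For any window, $m$ is atomless on $(a,\infty)$ and has the
density $m'=2\lambda/\sigma^2$ on $\{\sigma\ne0\}$, while $\lambda=0$ on
$\{\sigma=0\}$. So $G(a,y)$ is the left side of \eqref{4.8} with $m$ in place
of $\pi$. A sticky solution has a window with $m(\{a\})>0$. By \eqref{2.10},
a multiple of $m$ then satisfies \eqref{4.8} for small $\eta$.

Conversely, assume (4.a). Suppose that $X$ visits $a$ before time $t$ with
positive probability and is not sticky. We may take $\eta<1$ as small as we
wish. Let $I=(a-\eta,a+\eta)$ and $\varsigma=t\wedge\inf\{s:X_s=a\}$. On
$\{X_\varsigma=a\}$ let $\tau=(t+1)\wedge\inf\{s\ge\varsigma:X_s\notin I\}$,
and elsewhere let $\tau=\varsigma$. Then $m(I)>0$ and $m(\{a\})=0$. We shall
show that both halves of $I$ carry a vanishing fraction of $m(I)$ as
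$\eta\to0$, which is a contradiction.

By \eqref{2.4}, $F(a-\eta)=0$ and $F(a)\le\gamma(a)m((a-\eta,a))$. The
function $f_a-f_{a-\eta}$ takes values in $[0,\eta]$ and vanishes at $a$, so
\eqref{2.5} gives
\[
F(a)\ge\int_{x<a}b(x)\,m(dx)-m(I)\int(\bar g_1(a+1,u)\wedge\eta)\,\mu_1(du).
\]
Since $b$ is continuous, for small $\eta$ we obtain
\begin{equation}\label{4.9}
m((a-\eta,a))\le\frac2\beta\,m(I)\int(\bar g_1(a+1,u)\wedge\eta)\,\mu_1(du).
\end{equation}

For $y>a$ the function $f_y-f_a$ is maximal at $a$. So \eqref{2.5} and
\eqref{2.9} give $G(a,y)\le c$, where $c=Cm(I)$ and $C>0$ does not depend on
$\eta$. We claim that the continuous function $D(y)=m((a,y))-2c\,\pi((a,y))$
satisfies $D(a+\eta)\le0$.

Let $A$ be the set of $y\in(a,a+\eta)$ with $D(y)=\max_{[a,y]}D$. For
$y\in A$ the function $x\mapsto K(x,y-x)$ is non-decreasing on $(a,y)$. It is
therefore a mixture of indicators of intervals with right end point $y$, and
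so $\int_{(a,y)}K(x,y-x)\,dD(x)\ge0$. Comparing $G(a,y)\le c$ with
\eqref{4.8}, we find
\[
\tfrac12\sigma(y)^2[m'(y)-2c\,\pi'(y)]\le-c,\qquad y\in A .
\]
Thus $A$ lies in the open set $\{\sigma\ne0\}$, on which $D$ is locally
absolutely continuous, and $D'<0$ almost everywhere on $A$. But $D'\ge0$ at
each point of $A$ where it exists. Hence $A$ is a null set, and so is $D(A)$.
If $D(a+\eta)$ were positive, $D(A)$ would contain $(0,D(a+\eta))$. This
proves the claim, so
\[
m((a,a+\eta))\le2C\,m(I)\,\pi((a,a+\eta)).
\]
Together with \eqref{4.9}, this gives the contradiction.
\end{proof}

\section{Weak and strong solutions}

So far $g_0$ has been an arbitrary monotone coefficient. For existence we
assume that it is continuous up to the critical level.
\begin{itemize}
\item[(5.a)] For every finite $x\in[0,x_*]$, the function $g_0(\cdot,u)$ is
continuous at $x$ for $\mu_0$-almost all $u$.
\end{itemize}

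\begin{proposition}\label{p5.1}
Under (2.a--d) and (5.a), equation \eqref{2.1} has a weak solution for every
initial value.
\end{proposition}

\begin{proof}
Let $g^n(x,u)=n\int_0^{1/n}g_0((x-v)^+,u)\,dv\le g_0(x,u)$. This function is
non-decreasing in $x$, vanishes at $x=0$, and is Lipschitz on $[0,M]$ with
constant $ng_0(M,u)$. The proof of \eqref{2.8}, with $\kappa(r)=r$, shows
that we may replace $\rho_M(z)^2$ by $\rho_M(z)^2+z$ in (2.d). Then $g^n$
satisfies \eqref{2.2}, so the equation with $g^n$ in place of $g_0$ has a
solution $X^n$.

By (2.a) and Gronwall's lemma,
$\mathbf P\{\tau_M(X^n)\le t\}\le(1+X_0)e^{C_0t}/(1+M)$. Below the level $M$
the coefficients obey (2.a,b) uniformly in $n$. So $(X^n)$ is tight by the
criterion of Aldous (1978). Let $X$ be a limit point.

The set $E$ of points at which the continuity in (5.a) fails is the set of
jumps of the monotone function $V_1$. It is countable and contained in
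$(x_*,\infty)$. Let $y\in E$ and $x_*<c<y$. Average \eqref{2.4} for $X^n$
over $(y-\eps,y+3\eps)$. For small $\eps$ and large $n$ this gives
\[
\E\int_0^{t\wedge\tau_M(X^n)}1_{\{|X^n_s-y|<\eps\}}\,ds\le C/V_{2\eps}(c),
\]
with $C$ independent of $n$ and $\eps$. Since
$V_{2\eps}(c)\to\gamma(c)=\infty$, the process $X$ spends no time in $E$.

Let $L_n$ and $L$ be the generators of the approximating equation and of
\eqref{2.1}, and let $f\in C^2_c(\R_+)$. By (2.a,b) the functions $L_nf$ are
uniformly bounded. By (2.c,d) and dominated convergence,
$L_nf(y_n)\to Lf(y)$ whenever $y_n\to y\notin E$. Using a Skorokhod
representation, we conclude that $f(X_t)-\int_0^tLf(X_s)\,ds$ is a
martingale. A c\`adl\`ag solution of this martingale problem solves
\eqref{2.1} on an extension of the probability space; see Kurtz (2011).
\end{proof}

We shall use the Yamada--Watanabe theorem in the following form (Kurtz 2014;
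Barczy \textit{et al.}\ 2015). If weak existence and pathwise uniqueness hold
for an initial value, then a strong solution exists and every solution with
that initial value is strong. Our main result can now be stated.

\begin{theorem}\label{t5.2}
Suppose that (2.a--d) and (3.a) hold. Then \eqref{2.1} has at most one strong
solution for each initial value, and the following alternative holds.
\begin{itemize}
\item[\rm(i)] If (4.a) fails, pathwise uniqueness holds for every initial
value.
\item[\rm(ii)] If (4.a) holds, no solution that visits $x_*$ with positive
probability is strong.
\end{itemize}
If (5.a) also holds, the following statements are equivalent: pathwise
uniqueness holds for every initial value; a strong solution exists for every
initial value; condition (4.a) fails.
\end{theorem}

\begin{proof}
Strong solutions are not sticky by Theorem~\ref{t4.1}, so
Theorem~\ref{t3.4} gives the first assertion. If (4.a) fails, no solution is
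sticky by Theorem~\ref{t4.2}, and Theorem~\ref{t3.4} gives (i). Part (ii)
follows from Theorems~\ref{t4.2} and~\ref{t4.1}.

Now assume (5.a). By Proposition~\ref{p5.1} and the Yamada--Watanabe theorem,
pathwise uniqueness implies strong existence. Strong existence from $x_*$
excludes (4.a) by (ii), and (i) closes the circle.
\end{proof}

In particular, pathwise uniqueness holds with no regularity of $g_0$ whenever
$x_*=\infty$, or $\sigma(x_*)\ne0$, or $b(x_*)\le\gamma(x_*)$.

\section{Applications}

We finally make (4.a) explicit for the two standard models. Let $\mu$ be a
measure on $(0,\infty)$ with $\int(z\wedge z^2)\,\mu(dz)<\infty$. Let $\phi$
be non-decreasing on $\R_+$, with $\phi(0)=0$ and $\phi>0$ on $(0,\infty)$.
The first model is driven by a centered pure jump L\'evy process $Z$ with
L\'evy measure $\mu$:
\begin{equation}\label{6.1}
dX_t=\sigma(X_t)\,dB_t+\phi(X_{t-})\,dZ_t+b(X_t)\,dt+\int_{U_1}g_1(X_{t-},u)N_1(dt,du).
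\end{equation}
The second is a nonlinear branching process with immigration, in which $N_0$
has intensity $dt\,\mu(dz)\,dv$:
\begin{align}\label{6.2}
dX_t=\sigma(X_t)\,dB_t&+\int_0^\infty\!\!\int_0^{\phi(X_{t-})}z\,\tilde N_0(dt,dz,dv)\notag\\
&+b(X_t)\,dt+\int_{U_1}g_1(X_{t-},u)N_1(dt,du).
\end{align}
Put $\theta=1$ for \eqref{6.1} and $\theta=0$ for \eqref{6.2}. Then
$K(x,r)=K_{\phi(x)}(r)$, where
\[
K_v(r)=v\int(z-r/v^\theta)^+\mu(dz).
\]
Since $\int_0^\eps K_v(r)\,dr=v^{1+\theta}\int_0^{\eps/v^\theta}K_1(r)\,dr$,
condition (3.a)(ii) holds with $\varphi=\phi^{1+\theta}$.

If $\int z\,\mu(dz)<\infty$, then $x_*=\infty$, and pathwise uniqueness holds
for every $\phi$ under (2.a,c,d). So we assume that $\int z\,\mu(dz)=\infty$.
Then $x_*=0$ and $\gamma(0)=0$, and (5.a) says that $\phi(0+)=0$. Let
\[
\Phi(\xi)=\frac1\xi\int(e^{-\xi z}-1+\xi z)\,\mu(dz),\qquad
\phi^{-1}(v)=\inf\{x:\phi(x)\ge v\},
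\]
with the convention $\Phi(v^\theta/0)=\infty$.

\begin{theorem}\label{t6.1}
Suppose that (2.a,c,d) hold and that $\sigma(x)^2=O(x)$ as $x\to0$. Consider
\eqref{6.1} or \eqref{6.2}. If
\begin{equation}\label{6.3}
b(0)=0\qquad\text{or}\qquad\int_{0+}\frac{dv}{v^2\,\Phi(v^\theta/\phi^{-1}(v))}=\infty,
\end{equation}
then pathwise uniqueness holds. Otherwise there is no strong solution started
at zero. When $\phi(0+)=0$, condition \eqref{6.3} is necessary and sufficient
both for pathwise uniqueness and for the existence of strong solutions from
all initial values.
\end{theorem}

\begin{proof}
By Theorem~\ref{t5.2}, it suffices to show that a measure $\pi$ as in (4.a)
exists if and only if the integral in \eqref{6.3} is finite. The function
\[
\Phi_v(\xi):=v\Phi(v^\theta\xi)=\xi\int_0^\infty e^{-\xi r}K_v(r)\,dr
\]
is the Laplace exponent of a driftless subordinator whose L\'evy measure has
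tail $K_v$. This L\'evy measure is infinite and absolutely continuous. Hence
the potential measure of the subordinator has a density $w_v$ (Sato 1999,
Theorem~27.7). Such a subordinator passes each positive level by a jump
(Bertoin 1996, Proposition~III.2 and Theorem~III.4), and the Laplace
transform of $w_v$ is $1/\Phi_v$. Therefore, for all $y>0$,
\begin{equation}\label{6.4}
\int_0^yK_v(y-x)w_v(x)\,dx=1,\qquad\int_0^yw_v(x)\,dx\le\frac e{\Phi_v(1/y)} .
\end{equation}
If $v=\phi(0+)>0$, the integral in \eqref{6.3} is finite, and
$\pi(dx)=w_v(x)\,dx$ satisfies \eqref{4.8}.

Now let $\phi(0+)=0$. For large $n$ put $v_n=2^{-n}$ and
$y_n=\phi^{-1}(v_n)$, so that $0<y_n\downarrow0$. Since $\Phi$ is
non-decreasing and concave, $\Phi_{v/2}\le\Phi_v\le4\Phi_{v/2}$. Hence the
integral in \eqref{6.3} is finite if and only if
\begin{equation}\label{6.5}
\sum_n1/\Phi_{v_n}(1/y_n)<\infty .
\end{equation}
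If \eqref{6.5} holds, let $\pi$ have the density $w_{v_{n+1}}(x-y_{n+1})$ on
$(y_{n+1},y_n]$. On this interval $\phi\ge v_{n+1}$. By \eqref{6.4}, the
measure $\pi$ is finite and satisfies \eqref{4.8}.

Conversely, let $\pi$ satisfy \eqref{4.8}. For $x<y_n$ we have
$\phi(x)<v_n$, and so $K(x,r)\le2^n\phi(x)K_{v_n}(r)$. Also
$y^{-1}\int_0^yK_v(r)\,dr\le e\,\Phi_v(1/y)$. Averaging \eqref{4.8} over
$(0,y_n)$ and using $\sigma(x)^2\le Cx$, we get
\[
1\le C\pi((0,y_n))+e\,\Phi_{v_n}(1/y_n)\int_{(0,y_n)}2^n\phi(x)\,\pi(dx).
\]
For large $n$ the first term on the right is at most $1/2$. Since
$\sum_n2^n\phi(x)1_{\{x<y_n\}}\le2$ and $\pi$ is finite, \eqref{6.5} follows.
\end{proof}

\begin{corollary}\label{c6.2}
In Theorem~\ref{t6.1} let $\mu(dz)=cz^{-1-\alpha}dz$ with $c>0$ and
$1<\alpha<2$, and let $\phi(0+)=0$. Then \eqref{6.1} has a pathwise unique
strong solution for every initial value if and only if \eqref{1.3} holds. The
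same is true for \eqref{6.2}, with $\phi^\alpha$ replaced by $\phi$ in
\eqref{1.3}.
\end{corollary}

\begin{proof}
Here $\Phi(\xi)$ is a multiple of $\xi^{\alpha-1}$. Let $d=\alpha$ for
\eqref{6.1} and $d=1$ for \eqref{6.2}. For small $v_0$, Fubini's theorem
gives
\[
\int_0^{v_0}v^{-1-d}\phi^{-1}(v)^{\alpha-1}dv
=\frac{\alpha-1}{d}\int_0^\infty x^{\alpha-2}\big(\phi(x)^{-d}-v_0^{-d}\big)^+dx .
\]
Now apply Theorem~\ref{t6.1}.
\end{proof}

Thus the H\"older exponent $1-1/\alpha$ cannot be lowered. Even at the origin
the test is weaker than \eqref{1.2}. If
$\phi(x)=x^{1-1/\alpha}(\log1/x)^q$ near zero, then \eqref{1.2} requires
$q\le1-1/\alpha$, whereas for $b(0)>0$ the exact range is $q\le1/\alpha$.

The last application concerns the sticky L\'evy processes that Ram\'irez and
Uribe Bravo (2023) constructed by a time change. It extends Chitashvili's
theorem to their stochastic differential equation.

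\begin{corollary}\label{c6.3}
Let $Z$ be an integrable L\'evy process with no negative jumps and with paths
of unbounded variation, and let $\beta>0$. Then
\[
X_t=\int_0^t1_{\{X_{s-}>0\}}\,dZ_s+\beta\int_0^t1_{\{X_s=0\}}\,ds
\]
has no non-negative strong solution.
\end{corollary}

\begin{proof}
By the L\'evy--It\^o decomposition, the equation has the form \eqref{2.1} and
satisfies (2.a,b). Proposition~\ref{p2.2} gives $\ell^0(X)=\beta T^0$. A
strong solution would have $T^0=0$ by Theorem~\ref{t4.1}, and hence $X=Z$.
This is impossible, because $Z$ takes negative values with positive
probability.
\end{proof}

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Aldous, D. (1978): Stopping times and tightness. \textit{Ann. Probab.} 6, 335--340.
\item Barczy, M., Li, Z. and Pap, G. (2015): Yamada--Watanabe results for stochastic differential equations with jumps. \textit{Int. J. Stoch. Anal.}, Article 460472.
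\item Bass, R.F. (2014): A stochastic differential equation with a sticky point. \textit{Electron. J. Probab.} 19, no.~32.
\item Bass, R.F., Burdzy, K. and Chen, Z.-Q. (2007): Pathwise uniqueness for a degenerate stochastic differential equation. \textit{Ann. Probab.} 35, 2385--2418.
\item Belfadli, R. and Ouknine, Y. (2008): On the pathwise uniqueness of solutions of stochastic differential equations driven by symmetric stable L\'evy processes. \textit{Stochastics} 80, 519--524.
\item Benabdallah, M., Bouhadou, S. and Ouknine, Y. (2011): On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations with jumps. arXiv:1108.4016.
\item Bertoin, J. (1996): \textit{L\'evy Processes}. Cambridge University Press.
\item Chitashvili, R. (1997): On the nonexistence of a strong solution in the boundary problem for a sticky Brownian motion. \textit{Proc. A. Razmadze Math. Inst.} 115, 17--31.
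\item Fournier, N. (2013): On pathwise uniqueness for stochastic differential equations driven by stable L\'evy processes. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 49, 138--159.
\item Fu, Z. and Li, Z. (2010): Stochastic equations of non-negative processes with jumps. \textit{Stochastic Process. Appl.} 120, 306--330. arXiv:0802.0933.
\item Kurtz, T.G. (2011): Equivalence of stochastic equations and martingale problems. In: \textit{Stochastic Analysis 2010}, 113--130. Springer.
\item Kurtz, T.G. (2014): Weak and strong solutions of general stochastic models. \textit{Electron. Commun. Probab.} 19, no.~58.
\item Le Gall, J.-F. (1983): Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles. \textit{Lecture Notes in Math.} 986, 15--31.
\item Li, Z. and Mytnik, L. (2011): Strong solutions for stochastic differential equations with jumps. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 47, 1055--1067.
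\item Li, Z. and Pu, F. (2012): Strong solutions of jump-type stochastic equations. \textit{Electron. Commun. Probab.} 17, no.~33.
\item Nakao, S. (1972): On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations. \textit{Osaka J. Math.} 9, 513--518.
\item Protter, P.E. (2005): \textit{Stochastic Integration and Differential Equations}, 2nd ed. Springer.
\item Ram\'irez, M. and Uribe Bravo, G. (2023): The sticky L\'evy process as a solution to a time change equation. arXiv:2301.00063.
\item Sato, K. (1999): \textit{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\item Tsirelson, B. (1997): Triple points: from non-Brownian filtrations to harmonic measures. \textit{Geom. Funct. Anal.} 7, 1096--1142.
\item Warren, J. (1999): On the joining of sticky Brownian motion. \textit{Lecture Notes in Math.} 1709, 257--266.
\item Xiong, J., Zheng, J. and Zhou, X. (2016): Unique strong solutions of L\'evy processes driven stochastic differential equations with discontinuous coefficients. arXiv:1612.05875.
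\item Zheng, J. and Xiong, J. (2017): Pathwise uniqueness for stochastic differential equations driven by pure jump processes. arXiv:1703.09951.
\end{list}

\end{document}
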